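\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\Gh}{\widehat{\Gamma}}
\newcommand{\Dh}{\widehat{\Delta}}
\newcommand{\Db}{\overline{\Delta}}
\newcommand{\Gs}{\mathcal{G}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\pZ}{\widehat{\mathbb{Z}}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\GL}{GL}

\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}

\title[Finite Modules and Amalgamated Factors]{Finite Modules and the Recognition of Amalgamated Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

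\begin{abstract}
We give a short proof of Wykowski's theorem that a finitely generated subgroup $\Delta$ of a finitely generated virtually free group $\Gamma$ is a factor of an amalgam over a finite subgroup whenever its closure is such a factor of $\Gh$. The obstruction to extending derivations from $\Delta$ to $\Gamma$ is a single finitely presented module. A profinite splitting leaves this module without non-zero finite quotients, and a linear version of an argument of M.~Hall then forces it to vanish. Neither flatness of the completed group algebra nor subgroup conjugacy separability is needed.
\end{abstract}

\maketitle

\section{Introduction}

The finite quotients of a residually finite group $\Gamma$ assemble into its profinite completion $\Gh$, and one would like to know which features of $\Gamma$ can be read off from there. Splittings over finite subgroups pass easily from $\Gamma$ to $\Gh$, by the universal property of a pushout. It is much harder to go back. Write $\Db$ for the closure in $\Gh$ of a subgroup $\Delta\le\Gamma$.

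\begin{question}\label{Q}
Suppose that $\Gamma$ and $\Delta$ are finitely generated and that $\Db$ is a factor of a profinite amalgam $\Gh=\Db\amalg_K L$ with $K$ finite. Is $\Delta$ a factor of a corresponding amalgam decomposition of $\Gamma$?
\end{question}

For $\Gamma$ free and $K=1$, the answer is yes by a theorem of Puder and Parzanchevski \cite{PP}, reproved by Wilton \cite{Wil}. Garrido and Jaikin-Zapirain \cite{GJ} allowed $\Gamma$ to be virtually free, and Wykowski \cite{Wyk} then allowed any finite $K$. Both of the latter proofs pass through the following property.

\begin{definition}
A subgroup $\Delta\le\Gamma$ is \emph{accessible} if it is a vertex group in a decomposition of $\Gamma$ as a finite graph of groups with finite edge groups.
\end{definition}

By work of Dunwoody \cite{Dun} and Dicks \cite{Dicks}, the kernel of a derivation from a finitely generated group to a projective module is accessible. The main task is therefore to produce such a derivation with kernel $\Delta$. Wykowski first constructs a continuous derivation $\Gh\to\Fp[[\Gh]]$ with kernel $\Db$. He then invokes \cite[Corollary 5.6]{GJ}, by which $\Fp[[\Gh]]$ is a direct union of free $\Fp[\Gamma]$-modules. That result rests on a flatness criterion for completions of coherent rings and on Cohn's theory of free ideal rings. The recent work \cite{JSZ} on free factors relies on the same flatness theorem.

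We replace all of this by a criterion which involves only finite modules and has a one-page proof.

\begin{restatable}{theorem}{ThmA}\label{T:criterion}
Let $\Gamma$ be a finitely generated group with a free normal subgroup $F$ of finite index, let $p$ be a prime not dividing $[\Gamma:F]$, and let $\Delta\le\Gamma$ be finitely generated. Suppose that, for every finite $\Fp[\Gamma]$-module $V$, every derivation $\Delta\to V$ extends to $\Gamma$. Then $\Delta$ is the kernel of a derivation $\Gamma\to\Fp[\Gamma]$. In particular, $\Delta$ is accessible.
\end{restatable}

The point is that the cokernel of the restriction map $\Der(\Gamma,V)\to\Der(\Delta,V)$ has the form $M\otimes V$ for one finitely presented module $M$. If $M$ were non-zero, it would have a non-zero finite quotient, whose dual would violate the hypothesis. So derivations extend for \emph{all} modules $V$, and a suitable choice of $V$ gives the conclusion.

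When $\Gh=\Db\amalg_KL$, the hypothesis of Theorem~\ref{T:criterion} follows for large $p$ from the universal property of the amalgam (Lemma~\ref{L:extend}). For free $\Gamma$ this already shows that $\Delta$ is a free factor. In general it remains to locate the edge groups, after which we obtain Wykowski's theorem \cite[Theorem 1.2]{Wyk} in full.

\begin{restatable}{theorem}{ThmB}\label{T:main}
For a finitely generated subgroup $\Delta$ of a finitely generated virtually free group $\Gamma$ and a finite subgroup $K$ of $\Gh$, these two conditions are equivalent:
\begin{enumerate}[(a)]
\item $\Gh=\Db\amalg_KL$ for some closed subgroup $L$ of $\Gh$;
\item $\Gamma=\Delta\ast_X\Lambda$ for some subgroups $X,\Lambda$ of $\Gamma$, where $X=h^{-1}Kh$ for some $h\in\Db$.
\end{enumerate}
\end{restatable}

Beyond elementary algebra and Bass--Serre theory, we quote four classical results. They are stated in Section~\ref{S:prelim}, and each is also used in \cite{Wyk}. That paper further appeals to the subgroup conjugacy separability of virtually free groups \cite{CZ}. Here a path-lifting argument takes its place (Lemma~\ref{L:finite}).

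Several of our ideas have earlier sources. The use of Dicks's theorem for Question~\ref{Q} is due to Garrido and Jaikin-Zapirain. The link between accessibility and direct summands of augmentation ideals goes back to \cite{Coh,Dicks81}. Lemma~\ref{L:hall} is a weak form of the known residual finiteness of finitely presented modules over $\Fp[F]$, which is also an input to the flatness theorem of \cite{GJ}; compare \cite{RR}. We prove it from scratch, by linearising the method of \cite{Hall}. Finally, the three steps leading from accessibility to the amalgam in Section~\ref{S:main} are a condensed form of Wykowski's. Our contribution is the direct route from the profinite splitting to accessibility.

Section~\ref{S:prelim} collects the background. Section~\ref{S:access} proves Theorem~\ref{T:criterion}. It ends with a brief proof of the other main result of \cite{Wyk}, on continuous derivations, although we do not need it. Section~\ref{S:main} proves Theorem~\ref{T:main}.

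\section{Preliminaries}\label{S:prelim}

\subsection{Abstract and Profinite Trees}

We use Bass--Serre theory as in \cite{Serre}, together with two facts about virtually free groups.

\begin{theorem}[{\cite{Hall}; see \cite[Theorem 11.2.2]{Ribes}}]\label{T:hall}
If $\Delta$ is a finitely generated subgroup of a finitely generated virtually free group $\Gamma$, then $\Db\cap\Gamma=\Delta$ and the natural map $\Dh\to\Db$ is an isomorphism.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1]{KPS}}]\label{T:kps}
Every finitely generated virtually free group is the fundamental group of a finite graph of finite groups.
\end{theorem}

Let $G$ be the profinite fundamental group of a graph of profinite groups $(\Gs,\Xi)$ with $\Xi$ finite, and let $G(\xi)$ be the image of $\Gs(\xi)$ in $G$. The \emph{standard graph} is the profinite graph $S=\bigsqcup_{\xi\in\Xi}G/G(\xi)$, with incidence defined as for a Bass--Serre tree. A profinite graph is \emph{connected} if all of its finite quotient graphs are connected.

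\begin{theorem}[Zalesskii--Melnikov]\label{T:zm}
The graph $S$ is a profinite tree. If $C\le G$ is finite, then the subgraph $S^C$ of fixed points is non-empty and connected. If $C$ fixes two distinct vertices, then it fixes an edge at each of them.
\end{theorem}

For the first two assertions, see \cite[Corollary 6.3.6]{Ribes}, \cite[Theorem 2.10]{ZM} and \cite[Corollary 4.1.6]{Ribes}. The third follows from the second by \cite[Proposition 2.1.6(c)]{Ribes}, because the edge set of $S$ is closed.

Theorem~\ref{T:main} requires two cases. The first is an amalgam $G=H\amalg_KL$, by which we mean that $G$ is the profinite pushout of its closed subgroups $H$ and $L$ over $K\le H\cap L$. Here $S$ has a vertex with stabiliser $H$, and the edges at that vertex have stabilisers $yKy^{-1}$ with $y\in H$. In the second case, $\Delta$ is the fundamental group of a finite graph of finite groups. Then $\Dh$ is the profinite fundamental group of the same graph of groups \cite[Proposition 6.5.6]{Ribes}, and the standard graph contains the Bass--Serre tree.

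\subsection{Derivations and Augmentation Ideals}

Modules are left modules unless we say otherwise. A \emph{derivation} from $\Gamma$ to a module $V$ is a map $d$ with $d(gh)=d(g)+gd(h)$. Equivalently, $g\cdot v=gv+d(g)$ is an affine action on $V$. The derivations form a group $\Der(\Gamma,V)$, and $\Ker(d)=d^{-1}(0)$ is a subgroup of $\Gamma$.

\begin{theorem}[{\cite[Theorem III.4.6]{Dicks}}]\label{T:dicks}
If $\Gamma$ is a finitely generated group and $d\colon\Gamma\to\Fp[\Gamma]$ is a derivation, then $\Ker(d)$ is accessible.
\end{theorem}

The next lemma is standard.

\begin{lemma}\label{L:aug}
Let $\Gamma$, $F$ and $p$ be as in Theorem~\ref{T:criterion}, and put $R=\Fp[\Gamma]$. For a finitely generated subgroup $\Delta\le\Gamma$, let $J_\Delta$ be the left ideal of $R$ generated by $\{\delta-1:\delta\in\Delta\}$.
\begin{enumerate}[(i)]
\item If $g\in\Gamma$ and $g-1\in J_\Delta$, then $g\in\Delta$.
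\item For every $R$-module $V$, sending $\varphi$ to the map $\delta\mapsto\varphi(\delta-1)$ identifies $\Hom_R(J_\Delta,V)$ with $\Der(\Delta,V)$.
\item The $R$-module $J_\Delta$ is finitely generated and projective.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $J_\Delta$ maps to zero in $\Fp[\Gamma/\Delta]$. Let $I_\Delta$ be the augmentation ideal of $\Fp[\Delta]$. As $R$ is free over $\Fp[\Delta]$, we have $J_\Delta\cong R\otimes_{\Fp[\Delta]}I_\Delta$. So (ii) is the usual identification of $\Der(\Delta,V)$ with $\Hom_{\Fp[\Delta]}(I_\Delta,V)$.

For (iii), the group $F_0=F\cap\Delta$ is free of finite rank. The ideal $I_\Delta$ is free over $\Fp[F_0]$ on the finitely many elements $s-1$ and $t-1$, where $s$ runs through a basis of $F_0$ and $t$ through representatives of the non-trivial cosets of $F_0$ in $\Delta$. Since $p\nmid[\Delta:F_0]$, averaging over cosets turns an $F_0$-equivariant section of any $\Fp[\Delta]$-epimorphism onto $I_\Delta$ into a $\Delta$-equivariant one. Thus $I_\Delta$ is finitely generated and projective over $\Fp[\Delta]$, and (iii) follows.
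\end{proof}

\section{Subgroup Accessibility and Finite Modules}\label{S:access}

In this section we prove Theorem~\ref{T:criterion}. Hall constructed finite actions of a free group by completing partial permutations of a finite set. We begin by doing the same with partial linear maps.

\begin{lemma}\label{L:hall}
Let $\Gamma$ be finitely generated and virtually free. Every non-zero finitely presented right $\Fp[\Gamma]$-module $M$ has a non-zero finite quotient.
\end{lemma}

\begin{proof}
Let $F$ be a free normal subgroup of finite index. Then $M$ is finitely presented over $\Fp[F]$. It suffices to find a proper $\Fp[F]$-submodule of finite index, since the intersection of its finitely many $\Gamma$-translates is then a proper $\Fp[\Gamma]$-submodule of finite index.

Write $M=P/N$, where $P$ is the free right $\Fp[F]$-module on $e_1,\dots,e_n$ and $N$ is finitely generated. Fix a basis $B$ of $F$. Let $W\subseteq P$ be the finite vector space spanned by the elements $e_ig$ with $g\in F$ of length at most $r$. We take $r$ so large that $N_0=N\cap W$ generates $N$. Note that $N_0\ne W$, since $N\ne P$.

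For $s\in B$, put $D=\{w\in W:ws\in W\}$. Multiplication by $s$ is an isomorphism $D\to Ds$ between subspaces of $W$, and it carries $D\cap N_0$ onto $Ds\cap N_0$ because $Ns=N$. Extend the isomorphism $D\cap N_0\to Ds\cap N_0$ to a linear automorphism of $N_0$. Together with $D\to Ds$, this gives an isomorphism $D+N_0\to Ds+N_0$, which we extend to a linear automorphism $w\mapsto w\star s$ of $W$.

As $F$ is free, these automorphisms make $W$ a right $\Fp[F]$-module $(W,\star)$ with submodule $N_0$. By construction,
\begin{equation}\label{E:agree}
w\star t=wt\qquad\text{whenever } t\in B^{\pm1}\text{ and } w,wt\in W.
\end{equation}
Let $\pi\colon P\to(W,\star)$ be the module homomorphism with $\pi(e_i)=e_i$. Induction on length using \eqref{E:agree} gives $\pi(e_ig)=e_ig$ for all $g$ of length at most $r$. So $\pi$ is the identity on $W$. Hence $\pi$ is onto, and $\pi(N)\subseteq N_0$ because $N_0$ generates $N$. Therefore $M$ maps onto the non-zero finite module $W/N_0$.
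\end{proof}

\ThmA*

\begin{proof}
Put $R=\Fp[\Gamma]$. If $P$ is a finitely generated projective $R$-module, then $P^*=\Hom_R(P,R)$ is a finitely generated projective right $R$-module, and the natural map $P^*\otimes_RV\to\Hom_R(P,V)$ is an isomorphism for every $V$. By Lemma~\ref{L:aug}(iii), this applies to $J_\Delta\subseteq J_\Gamma$. In particular, the cokernel $M$ of the restriction map $J_\Gamma^*\to J_\Delta^*$ is finitely presented. Tensoring $J_\Gamma^*\to J_\Delta^*\to M\to0$ with $V$ and using Lemma~\ref{L:aug}(ii), we obtain an exact sequence
\begin{equation}\label{E:obstruction}
\Der(\Gamma,V)\xrightarrow{\ \mathrm{res}\ }\Der(\Delta,V)\longrightarrow M\otimes_RV\longrightarrow0
\end{equation}
for every $R$-module $V$. So the hypothesis says that $M\otimes_RV=0$ whenever $V$ is finite.

Suppose that $M\neq0$. By Lemma~\ref{L:hall}, it has a non-zero finite quotient $Q$. Then $V=\Hom_{\Fp}(Q,\Fp)$ is a finite left $R$-module, and evaluation gives a non-zero map $M\otimes_RV\to\Fp$. This is a contradiction, so $M=0$.

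Now take $V=J_\Delta$ in \eqref{E:obstruction}. The derivation $\delta\mapsto\delta-1$ of $\Delta$ extends to a derivation $f\colon\Gamma\to J_\Delta$. Then
\[
d\colon\Gamma\to R,\qquad d(g)=g-1-f(g),
\]
is a derivation which vanishes on $\Delta$. Conversely, if $d(g)=0$ then $g-1\in J_\Delta$, so $g\in\Delta$ by Lemma~\ref{L:aug}(i). Thus $\Ker(d)=\Delta$, and $\Delta$ is accessible by Theorem~\ref{T:dicks}.
\end{proof}

The following is \cite[Theorem 1.1]{Wyk}, without the assumption made there on the characteristic. It is not used in the rest of the paper.

\begin{proposition}\label{P:continuous}
Let $G$ be the profinite fundamental group of a finite graph of profinite groups with $n$ edges and finite edge groups. Let $H$ be a vertex group and $A$ a non-zero finite ring. Then $H$ is the kernel of a continuous derivation $G\to A[[G]]^n$.
\end{proposition}

\begin{proof}
The standard graph $S$ is a profinite tree, so by definition its augmented chain complex over $\pZ$ is exact. This complex ends in $\pZ$, so it splits as a sequence of profinite abelian groups and stays exact with coefficients in $A$:
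\[
0\to\bigoplus_{e}A[[G/G(e)]]\xrightarrow{\ \partial\ }A[[V(S)]]\to A\to0 .
\]
If $x$ is a vertex with stabiliser $H$, then $g\mapsto\partial^{-1}(gx-x)$ is a continuous derivation with kernel $H$. It remains to embed the module $A[[G/C]]$ in $A[[G]]$ for each finite $C\le G$. The map $gC\mapsto\sum_{c\in C}gc$ does so, being the inverse limit of the injections $A[G/UC]\to A[G/U]$ over the open normal subgroups $U$ with $U\cap C=1$.
\end{proof}

To obtain a right derivation, as in \cite{Wyk}, apply $g\mapsto g^{-1}$ in both source and target.

\section{Recognising Amalgamated Factors}\label{S:main}

Two lemmas precede the proof of Theorem~\ref{T:main}. The first verifies the hypothesis of Theorem~\ref{T:criterion}.

\begin{lemma}\label{L:extend}
Assume condition (a) of Theorem~\ref{T:main}. Let $p$ be a prime not dividing $|K|$, and let $V$ be a finite $\Fp[\Gamma]$-module. Then every derivation $d\colon\Delta\to V$ extends to $\Gamma$.
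\end{lemma}

\begin{proof}
Let $\rho\colon\Gh\to\GL(V)$ be the continuous extension of the action of $\Gamma$. The derivation $d$ defines an affine action of $\Delta$ on the finite space $V$. By Theorem~\ref{T:hall}, this extends to a continuous affine action of $\Db=\Dh$ with linear part $\rho$. As $p\nmid|K|$, the subgroup $K$ fixes a point $v_0$, namely the average of a $K$-orbit.

Let $L$ act on $V$ by $l\cdot v=v_0+\rho(l)(v-v_0)$. The actions of $\Db$ and $L$ agree on $K$, so they extend to a continuous homomorphism $\Gh\to V\rtimes\GL(V)$. Its linear part agrees with $\rho$ on $\Db$ and on $L$, hence everywhere. So $g\mapsto g\cdot0$ is a derivation of $\Gamma$ which extends $d$.
\end{proof}

In the second lemma, part (i) is due to Zalesskii and Melnikov, and part (ii) is a special case of the main result of \cite{CZ}.

\begin{lemma}\label{L:finite}
Let $\Delta$ be finitely generated and virtually free.
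\begin{enumerate}[(i)]
\item Every finite subgroup of $\Dh$ is conjugate into $\Delta$.
\item If $C,X\le\Delta$ are finite and $y^{-1}Cy\le X$ for some $y\in\Dh$, then $\delta^{-1}C\delta\le X$ for some $\delta\in\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Decompose $\Delta$ as in Theorem~\ref{T:kps}. Let $T$ be the Bass--Serre tree and $S\supseteq T$ the standard graph of $\Dh$. Every vertex stabiliser of $S$ is conjugate into $\Delta$, so (i) follows from Theorem~\ref{T:zm}.

For (ii), let $F$ be a free normal subgroup of finite index in $\Delta$. It acts freely on $T$, so the quotient map $q\colon T\to Y=F\backslash T$ is a covering of a finite graph. Since $\Dh/\overline F=\Delta/F$, it extends to a $\Dh$-equivariant map $q\colon S\to\overline F\backslash S=Y$.

Choose vertices $a,b$ of $T$ fixed by $C$ and $X$ respectively. Both $a$ and $yb$ lie in the connected graph $S^C$. Hence $Y$ contains a path from $q(a)$ to $q(yb)$ which $C$ fixes pointwise. Lift it to a path in $T$ starting at $a$. By uniqueness of lifts, $C$ fixes the lifted path. Its endpoint lies over $q(yb)$, so it equals $\delta b$ for some $\delta\in\Delta\cap\overline Fy$.

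For $c\in C$, the elements $\delta^{-1}c\delta$ and $y^{-1}cy$ both lie in the stabiliser $\Delta_b$, and they have the same image in $\Delta/F$. As $\Delta_b\cap F=1$, they are equal.
\end{proof}

\ThmB*

\begin{proof}
Assume (b). Two continuous homomorphisms from $\Db$ and $\overline\Lambda$ to a finite group which agree on $X$ determine a homomorphism on $\Gamma=\Delta\ast_X\Lambda$. They therefore have a unique common continuous extension to $\Gh$. So $\Gh=\Db\amalg_X\overline\Lambda$, and conjugating by $h$ gives (a) with $L=h\overline\Lambda h^{-1}$.

Assume (a). Choose a free normal subgroup $F$ of finite index in $\Gamma$ and a prime $p$ dividing neither $[\Gamma:F]$ nor $|K|$. By Lemma~\ref{L:extend} and Theorem~\ref{T:criterion}, $\Delta$ is accessible. By Theorem~\ref{T:hall} and Lemma~\ref{L:finite}(i), there is $h\in\Db$ such that $X=h^{-1}Kh$ lies in $\Delta$. We now follow \cite[Section 4]{Wyk}.

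\smallskip
\textbf{Step 1: making the other vertex groups finite.}
Decompose $\Gamma$ as a finite graph of groups $(\Gs,\Xi)$ with finite edge groups and a base vertex $v$ such that $\Gs(v)=\Delta$. The group $F$ acts on the Bass--Serre tree with trivial edge stabilisers, so it meets each vertex group in a free factor of $F$. Each vertex group is therefore finitely generated and virtually free, and Theorem~\ref{T:kps} splits it as a finite graph of finite groups. The incident edge groups are finite, so they are conjugate into vertex groups of this splitting. We may thus substitute these splittings for all the vertices other than $v$ (see \cite[Lemma 4.12]{GL}).

So we can assume that all groups of $(\Gs,\Xi)$ other than $\Gs(v)=\Delta$ are finite. Among such decompositions, take one with the fewest edges. Let $T$ be its Bass--Serre tree and $\tilde v$ the base vertex of $T$, whose stabiliser is $\Delta$.

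\smallskip
\textbf{Step 2: the stabiliser of each edge at $\tilde v$ is conjugate in $\Delta$ into $X$.}
Let $e$ be an edge of $T$ joining $\tilde v$ to $w$, so that $\Gamma_e=\Delta\cap\Gamma_w$. Let $S$ be the standard graph of $\Db\amalg_KL$, and let $x$ be its vertex corresponding to $\Db$. The stabiliser of $x$ in $\Gamma$ is $\Db\cap\Gamma=\Delta$.

We claim that $\Gamma_w$ fixes a vertex of $S$ other than $x$. If $w=g\tilde v$ with $g\in\Gamma$, then $g\notin\Delta$ and $\Gamma_w$ fixes $gx\ne x$. Otherwise $\Gamma_w$ is finite, so it fixes some vertex of $S$ by Theorem~\ref{T:zm}. If that vertex were $x$, we would have $\Gamma_w\le\Delta$ and hence $\Gamma_w=\Gamma_e$. The image of $e$ in $\Xi$, which is not a loop, could then be collapsed without changing the group at $v$. This contradicts minimality and proves the claim.

Thus the finite group $\Gamma_e$ fixes $x$ and a second vertex of $S$. By Theorem~\ref{T:zm}, it fixes an edge at $x$. So it is conjugate in $\Db=\Dh$ into $K$, and hence into $X$. By Lemma~\ref{L:finite}(ii), it is conjugate into $X$ by an element of $\Delta$.

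\smallskip
\textbf{Step 3: forming the amalgam.}
The image of each edge monomorphism into $\Gs(v)$ is the stabiliser of an edge at $\tilde v$; a loop at $v$ contributes two such monomorphisms. Composing one of them with an inner automorphism of $\Delta$ changes the fundamental group based at $v$ only by an isomorphism which is the identity on $\Delta$. By Step~2, we may therefore assume that they all take values in $X$.

Let $\Lambda$ be the fundamental group of the graph of groups obtained by replacing $\Gs(v)=\Delta$ with $X$. The edge relations of $\Gamma$ involve no elements of $\Delta$ outside $X$. Comparing presentations, we conclude that $\Gamma=\Delta\ast_X\Lambda$, which is (b).
\end{proof}

\begin{thebibliography}{KPS73}

\bibitem[CZ15]{CZ}
S.~C. Chagas and P.~A. Zalesskii, \emph{Subgroup conjugacy separability of free-by-finite groups}, Arch. Math. \textbf{104} (2015), 101--109.

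\bibitem[Coh72]{Coh}
D.~E. Cohen, \emph{Groups of cohomological dimension one}, Lecture Notes in Math. 245, Springer, 1972.

\bibitem[Dic80]{Dicks}
W.~Dicks, \emph{Groups, trees and projective modules}, Lecture Notes in Math. 790, Springer, 1980.

\bibitem[Dic81]{Dicks81}
W.~Dicks, \emph{On splitting augmentation ideals}, Proc. Amer. Math. Soc. \textbf{83} (1981), 221--227.

\bibitem[Dun79]{Dun}
M.~J. Dunwoody, \emph{Accessibility and groups of cohomological dimension one}, Proc. London Math. Soc. (3) \textbf{38} (1979), 193--215.

\bibitem[GJ23]{GJ}
A.~Garrido and A.~Jaikin-Zapirain, \emph{Free factors and profinite completions}, Int. Math. Res. Not. (2023); arXiv:2207.00912.

\bibitem[GL17]{GL}
V.~Guirardel and G.~Levitt, \emph{JSJ decompositions of groups}, Ast\'erisque \textbf{395} (2017).

\bibitem[Hal49]{Hall}
M.~Hall, Jr., \emph{Coset representations in free groups}, Trans. Amer. Math. Soc. \textbf{67} (1949), 421--432.

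\bibitem[JSZ26]{JSZ}
A.~Jaikin-Zapirain, H.~Souza and P.~Zalesski, \emph{Profinite detection of free products and free factors}, arXiv:2603.16674.

\bibitem[KPS73]{KPS}
A.~Karrass, A.~Pietrowski and D.~Solitar, \emph{Finite and infinite cyclic extensions of free groups}, J. Austral. Math. Soc. \textbf{16} (1973), 458--466.

\bibitem[PP15]{PP}
D.~Puder and O.~Parzanchevski, \emph{Measure preserving words are primitive}, J. Amer. Math. Soc. \textbf{28} (2015), 63--97.

\bibitem[Rib17]{Ribes}
L.~Ribes, \emph{Profinite graphs and groups}, Ergeb. Math. Grenzgeb. (3) 66, Springer, 2017.

\bibitem[RR94]{RR}
A.~Rosenmann and S.~Rosset, \emph{Ideals of finite codimension in free algebras and the fc-localization}, Pacific J. Math. \textbf{162} (1994), 351--371.

\bibitem[Ser80]{Serre}
J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem[Wil18]{Wil}
H.~Wilton, \emph{Essential surfaces in graph pairs}, J. Amer. Math. Soc. \textbf{31} (2018), 893--919.

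\bibitem[Wyk26]{Wyk}
J.~Wykowski, \emph{Profinite subgroup accessibility and recognition of amalgamated factors}, Groups Geom. Dyn. \textbf{20} (2026), 1071--1097. Numbering as in arXiv:2308.12185.

\bibitem[ZM89]{ZM}
P.~A. Zalesskii and O.~V. Melnikov, \emph{Subgroups of profinite groups acting on trees}, Math. USSR-Sb. \textbf{63} (1989), 405--424.

\end{thebibliography}
\end{document}
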